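\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb,amsfonts}
\def\nin{\noindent}
\def\bs{\bigskip}
\def\ms{\medskip}
\def\bt{\mathop{\boxtimes}\nolimits}
\def\ot{\mathop{\textstyle\bigotimes}\nolimits}
\def\op{\mathop{\textstyle\bigoplus}\nolimits}
\def\wg{\mathop{\textstyle\bigwedge}\nolimits}
\def\bu{{\bullet}}
\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Db{{\mathbf D}}
\def\Bc{{\mathcal B}}
\def\Dc{{\mathcal D}}
\def\Hc{{\mathcal H}}
\def\Mc{{\mathcal M}}
\def\Nc{{\mathcal N}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\s{\sigma}
\def\Sf{\mathfrak S}
\def\Sn{{\mathcal S}^n}
\def\DR{{\rm DR}}
\def\Gr{{\rm Gr}}
\def\MHM{{\rm MHM}}
\def\Perv{{\rm Perv}}
\def\Sp{{\rm Sp}}
\def\Sym{{\rm Sym}}
\def\rat{\mathop{\rm rat}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\simto{\buildrel\sim\over\longrightarrow}

\begin{document}
\title[Symmetric products of mixed Hodge modules: a short proof]
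{A Short Proof of the Symmetric Product Formula for Mixed Hodge Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Maxim, Saito and Sch\"urmann
which constructs the symmetric products of a bounded complex of mixed
Hodge modules and computes their cohomology.
The action of the symmetric group is deduced from the commutativity of
the structure sheaf, with no computation of signs, and the K\"unneth
map is shown to respect mixed Hodge structures by restriction to a
point.
We also obtain their signature formula by taking a trace.
\end{abstract}

\maketitle

\centerline{\bf Introduction}

\bs\nin
Let $X$ be a complex quasi-projective variety, and let
$\pi:X^n\to\Sn X:=X^n/\Sf_n$ be the quotient by the symmetric group.
It is a finite morphism of varieties.
Macdonald [Ma] computed the Betti numbers of symmetric products from
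the isomorphism
$$H^{\bu}(\Sn X,\Q)=\bigl(\ot^nH^{\bu}(X,\Q)\bigr){}^{\Sf_n},$$
where $\Sf_n$ permutes the factors with the Koszul signs.
The formula for the Hodge numbers is in [Ch].
Maxim, Saito and Sch\"urmann extended this to coefficients in the
bounded derived category of mixed Hodge modules.
Our purpose is to give a simpler proof of their main result,
[MSS], Th.~1:

\ms\nin
{\bf Theorem~1.} {\it Let $\Mc\in D^b\MHM(X)$, and let $K$ be its
underlying $\Q$-complex.
The action of $\Sf_n$ on $\pi_*\bt^nK$ lifts canonically to
$\pi_*\bt^n\Mc$.
The invariant part
$$\Sn\Mc:=(\pi_*\bt^n\Mc)^{\Sf_n}$$
exists in $D^b\MHM(\Sn X)$, and its underlying $\Q$-complex is
$\Sn K:=(\pi_*\bt^nK)^{\Sf_n}$.
The natural isomorphisms for $K$ underlie isomorphisms of graded mixed
Hodge structures}
$$H^{\bu}(\Sn X,\Sn\Mc)=H^{\bu}(X^n,\bt^n\Mc)^{\Sf_n}
=\bigl(\ot^nH^{\bu}(X,\Mc)\bigr){}^{\Sf_n}.$$

\ms
All the maps in this statement already exist for $K$, and satisfy the
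required identities there.
We show that only two properties of these maps are needed:

\ms\nin
(A) For mixed Hodge modules placed in degree 0, a permutation of the
factors in the external product of the underlying perverse sheaves is
a morphism of mixed Hodge modules.

\ms\nin
(B) The cross product in cohomology is a morphism of mixed Hodge
structures.

\ms
In [MSS], 1.3--1.9, the action is built on complexes of $\Dc$-modules,
compared with the topological action by a cancellation of five signs,
and shown to be independent of an embedding of $X$.
Here (A) follows from the formula $\DR(M)=M\otimes^L_{\Dc}\Oc$ and the
commutativity of the product of functions.
The signs which appear for complexes are irrelevant, since the negative
of a morphism is a morphism.
In [MSS], 1.11--1.12, a K\"unneth isomorphism is built from acyclic
resolutions and \v Cech complexes.
Here (B) is reduced by adjunction to constant coefficients in the
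lowest degree, and then to a point.
Finally, we take invariants term by term.
This replaces the splitting of idempotents in derived categories [BS]
and the decomposition by characters used in [MSS], 2.1 and 2.3.

No result of [MSS] is used.
Like that paper, we rely on Saito's construction of the standard
functors [Sa1] and on the realization functor of [BBD].
We also quote the K\"unneth formula for constructible complexes.
These inputs are stated in (1.1)--(1.3) and (1.5), and none of them
involves a permutation of mixed Hodge modules.

The later accounts known to us, such as [MS] and [Bi], take the action
from [MSS].
Several ideas used below come from earlier work.
Testing identities on the underlying perverse sheaves is
Saito's Remark~1.7 in [Sa2].
There (A) for two factors is an axiom, (1.5.5), and a K\"unneth formula
for two factors is deduced from the axioms in 2.7.
That (B) suffices for the equivariant K\"unneth formula is observed in
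[MSS], Remark~1.13.
Terenzi [Te] lifts the commutativity constraint of perverse sheaves to
perverse Nori motives, and finite direct images are used in [Me] to
keep tensor products inside the abelian category.
Our contribution is the proofs of (A) and (B), and the short deduction
of the theorem from them.

As in [MSS] and [MS], the theorem gives the following.
Set
$h^{p,q,k}(\Mc):=\dim\Gr_F^p\Gr^W_{p+q}H^k(X,\Mc)_{\C}$.

\ms\nin
{\bf Corollary~1.} {\it As bigraded mixed Hodge structures,
$$\op_{n\ge 0}H^{\bu}(\Sn X,\Sn\Mc)=\Sym^{\bu}H^{\rm even}(X,\Mc)
\otimes\wg^{\bu}H^{\rm odd}(X,\Mc).$$
Consequently}
$$\sum_{n,p,q,k}h^{p,q,k}(\Sn\Mc)\,y^px^q(-z)^kt^n=
\prod_{p,q,k}(1-y^px^qz^kt)^{-(-1)^kh^{p,q,k}(\Mc)}.$$

\ms
The series for the $E$-polynomial and for the $\chi_{-y}$-genus are the
cases $z=1$ and $x=z=1$.

The second theorem of [MSS], which extends a formula of Hirzebruch and
Zagier [Za], is independent of the first.
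For this statement let $X$ be a topological stratified space with
dualizing complex $\Db_X$.
Let $K\in D^b_c(X,\R)$, and let $\phi:K\otimes K\to\Db_X$ be a pairing.
Suppose that $V:=H_c^{\bu}(X,K)$ is finite dimensional and that the
induced form $\phi_X$ on $V$ is graded-symmetric; it may be degenerate.
Let $\sgn(\phi)$ be its signature on $V^0$, let $\rho_k$ be its rank on
$V^k\times V^{-k}$, and put $\chi(\phi)=\sum_k(-1)^k\rho_k$.
Composing $\pi_*\bt^n\phi$ with the trace
$\pi_*\Db_{X^n}\to\Db_{\Sn X}$ and restricting gives a pairing
$\Sn\phi$ on $\Sn K$.

\ms\nin
{\bf Theorem~2.} {\it Under these hypotheses,}
$$\sum_{n\ge 0}\sgn(\Sn\phi)\,t^n=
(1-t)^{-\frac{\chi(\phi)+\sgn(\phi)}{2}}\,
(1+t)^{-\frac{\chi(\phi)-\sgn(\phi)}{2}}.$$

\ms
We replace the case analysis of [MSS], 3.2--3.4 by the classical device
of writing a signature as a trace (compare [AS], Sect.~6).

\ms
Section 1 contains the proofs of (A) and (B), and the extension of (A)
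to complexes.
Theorem~1 and Corollary~1 are deduced in Section 2, and Theorem~2 is
proved in Section 3.

\bs\bs
\centerline{\bf 1. Permutations and cross products}

\bs\nin
{\bf 1.1.~Standard functors.}
We use the following parts of Saito's theory, see [Sa1], Th.~0.1, 2.17
and 4.2--4.4.

\ms\nin
(a) The functor $\rat:\MHM(X)\to\Perv(X,\Q)$ is $\Q$-linear, exact and
faithful.
The category $\MHM(pt)$ is that of graded-polarizable mixed Hodge
structures.

\ms\nin
(b) A morphism $f$ of varieties has a direct image $f_*$ on $D^b\MHM$,
with left adjoint $f^*$.
These functors, the adjunction, and the isomorphisms $(gf)_*=g_*f_*$
are compatible with $\rat$.
If $f$ is finite, $f_*$ is an exact functor of the abelian categories,
applied term by term.
This functor is fully faithful if $f$ is a closed embedding.

\ms\nin
(c) The external product of perverse sheaves lifts to a bifunctor on
mixed Hodge modules, whose definition is recalled in (1.3).
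It is exact in each variable, and is extended to complexes by taking
total complexes.
It commutes with direct images by closed embeddings, compatibly with
$\rat$, and on a point it is the tensor product.

\ms
The mixed Hodge structure $H^k(X,\Mc)$ is $H^k(a_*\Mc)$, where
$a:X\to pt$.
We say that a morphism between underlying perverse sheaves {\it lifts}
if it is the image by $\rat$ of a morphism of mixed Hodge modules.
By (a), lifts are unique, and any identity between morphisms holds for
their lifts.

\ms\nin
{\bf 1.2.~The topological maps.}
Let $\s\in\Sf_n$ act on $X^n$ by $pr_{\s(i)}\circ\s=pr_i$.
For complexes of sheaves $K_1,\dots,K_n$ on $X$ we have
$\s_*(\bt_iK_{\s(i)})=\ot_ipr_{\s(i)}^{-1}K_{\s(i)}$.
So the usual commutativity of the tensor product of complexes gives
natural isomorphisms
$$s_{\s}:\s_*(\bt_iK_{\s(i)})\simto\bt_iK_i,\qquad
s_{\s\tau}=s_{\s}\circ\s_*s_{\tau}.
\leqno(1.2.1)$$

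A class in $H^k(X,K_i)$ is a morphism $\Q_X[-k]\to K_i$ in the derived
category.
The external product of such morphisms defines the cross product
$$\kappa:\ot_iH^{\bu}(X,K_i)\to H^{\bu}(X^n,\bt_iK_i).
\leqno(1.2.2)$$
It is natural in the $K_i$, and it commutes with permutations by the
naturality of $s_{\s}$.
The K\"unneth formula says that $\kappa$ is bijective if the $K_i$ are
bounded and algebraically constructible, see [Di], Sect.~4.3 or [Sc],
Sect.~1.4.

\ms\nin
{\bf 1.3.~External products on a smooth variety.}
Suppose $X$ is smooth.
The Spencer complex $\Sp_X=\Dc_X\otimes_{\Oc}\wg^{-\bu}\Theta_X$ is a
bounded resolution of $\Oc_X$ by locally free left $\Dc_X$-modules.
The de Rham complex of a right $\Dc_X$-module is
$\DR(M)=M\otimes_{\Dc}\Sp_X$, formed after analytification.

A mixed Hodge module consists of a filtered right $\Dc_X$-module
$(M,F)$, a filtered perverse sheaf $(K,W)$, and an isomorphism
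$\alpha:K\otimes\C\simto\DR(M)$ in $D^b(X,\C)$.
A morphism is a pair of filtered morphisms compatible with $\alpha$.
The external product of $n$ such objects consists of $\bt_iM_i$ and
$\bt_iK_i$ with the product filtrations, and of the composition of
$\bt_i\alpha_i$ with
$$\bt_i(M_i\otimes_{\Dc}\Sp_X)\buildrel r\over\longrightarrow
(\bt_iM_i)\otimes_{\Dc}\bt^n\Sp_X
\buildrel{1\otimes w}\over\longrightarrow
(\bt_iM_i)\otimes_{\Dc}\Sp_{X^n}.
\leqno(1.3.1)$$
Here the external product of $\Dc$-modules includes the extension of
scalars to $\Oc_{X^n}$, and $r$ regroups the factors.
The morphism $w:\bt^n\Sp_X\to\Sp_{X^n}$ is the wedge product.
It is a morphism of resolutions over the multiplication isomorphism
$\bt^n\Oc_X\simto\Oc_{X^n}$.

\ms\nin
{\bf Proposition~1.4.} {\it Let $X$ be quasi-projective, and let
$K_i=\rat\Mc_i$ with $\Mc_i\in\MHM(X)$.
Then $s_{\s}$ lifts for every $\s\in\Sf_n$.}

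\ms\nin
{\it Proof.}
Embed $X$ as a closed subvariety of an open subset of a projective
space.
The direct image by a closed embedding is fully faithful, both for
mixed Hodge modules and for perverse sheaves, and commutes with
external products.
So we may assume that $X$ is smooth.

Reordering the factors gives an isomorphism of filtered $\Dc$-modules
$\s_*(\bt_iM_{\s(i)})\simto\bt_iM_i$, and $s_{\s}$ preserves $W$.
It remains to see that (1.3.1) commutes with permutations in
$D^b(X^n,\C)$.
For $r$ this is immediate: the $M_i$ are in degree 0, so a permutation
produces the same sign on both sides, namely that of the factors in
$\Sp_X$.

For $w$ we must compare the two morphisms
$$w\circ s_{\s},\ \s_*w:\ \s_*\bt^n\Sp_X\longrightarrow\Sp_{X^n},$$
where $\s_*\Sp_{X^n}=\Sp_{X^n}$ by transport of structure.
The source and target have cohomology only in degree 0.
Hence a morphism between them in $D^b(\Dc_{X^n})$ is determined by its
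effect on $\Hc^0$.
There our two morphisms agree, because the product of functions is
commutative.
Both complexes are bounded and flat over $\Dc_{X^n}$, so their tensor
products with $\bt_iM_i$ are the derived tensor products.
The two morphisms therefore induce the same morphism in $D^b(X^n,\C)$.
This proves Proposition~(1.4).

\ms\nin
{\bf 1.5.~Underlying $\Q$-complexes.}
We recall how $\rat$ is defined on complexes, see [BBD], 3.1.7--3.1.10
and [Be], Appendix.
In the filtered derived category of $\Q$-sheaves on $X$, consider the
full subcategory of the $(K,G)$ with $G$ finite and decreasing, and
$\Gr_G^pK[p]$ perverse for all $p$.
The connecting morphisms make the $\Gr_G^pK[p]$ into a complex.
This gives an equivalence of the subcategory with the category
$C^b\Perv(X,\Q)$ of bounded complexes.
Thus $\Mc\in C^b\MHM(X)$ determines functorially an object $(K,G)$ with
$\Gr_G^pK=\Q[-p]\otimes\rat\Mc^p$.
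We call it the {\it filtered model} of $\Mc$.
By definition, $\rat\Mc=K$.

If $f$ is finite, then $f_*$ is exact on sheaves and preserves
perversity, so $f_*(K,G)$ is the filtered model of $f_*\Mc$.
Next let $(K_i,G)$ be the filtered model of $\Mc_i$, and give
$\bt_iK_i$ the product filtration.
Tensor products over $\Q$ are exact, so
$$\Gr_G^p(\bt_iK_i)=\bigoplus_{p_1+\cdots+p_n=p}
\bigl(\ot_i\Q[-p_i]\bigr)\otimes\bt_i\rat\Mc_i^{p_i}.
\leqno(1.5.1)$$
The connecting morphisms are induced by the differential of
$\bt_iK_i$, and hence obey the Leibniz rule.
So they form the differential of the total complex, and
$(\bt_iK_i,G)$ is the filtered model of $\bt_i\Mc_i$.
Forgetting $G$ gives the usual natural isomorphisms
$\rat f_*\Mc=f_*K$ and $\rat\bt_i\Mc_i=\bt_iK_i$.

\ms\nin
{\bf Corollary~1.6.} {\it For $\Mc_i\in C^b\MHM(X)$ there are natural
isomorphisms of complexes
$$\tilde s_{\s}:\s_*(\bt_i\Mc_{\s(i)})\simto\bt_i\Mc_i$$
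with $\rat\tilde s_{\s}=s_{\s}$ and
$\tilde s_{\s\tau}=\tilde s_{\s}\circ\s_*\tilde s_{\tau}$.}

\ms\nin
{\it Proof.}
The isomorphism $s_{\s}$ preserves the product filtration of the
filtered models.
So it corresponds to an isomorphism of complexes of perverse sheaves.
On each summand of (1.5.1) it reorders the one-dimensional complexes
$\Q[-p_i]$, which gives a sign, and it reorders the perverse sheaves
$\rat\Mc_i^{p_i}$.
Whatever the sign is, this morphism lifts by Proposition~(1.4).
The lifts commute with the differentials, are natural, and satisfy the
group law, because the underlying morphisms do.
This proves Corollary~(1.6).

\ms\nin
{\bf Proposition~1.7.} {\it Let $X$ be quasi-projective,
$\Mc_i\in D^b\MHM(X)$, and $k=k_1+\cdots+k_n$.
Then the cross product
$$\kappa:\ot_iH^{k_i}(X,\Mc_i)\to H^k(X^n,\bt_i\Mc_i)$$
is a morphism of mixed Hodge structures.}

\ms\nin
{\it Proof.}
Taking direct images by the embedding used in Proposition~(1.4), we may
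assume that $X$ is connected.
Choose a point $\iota:pt\to X$.
Represent $a_*\Mc_i$ by a complex of mixed Hodge structures, and let
$V_i$ be the kernel of its differential in degree $k_i$.
Put
$$\Nc_i=a^*V_i[-k_i],\qquad\Pc_i=\iota_*V_i[-k_i].$$
The inclusion $V_i[-k_i]\to a_*\Mc_i$ and the identity
$V_i[-k_i]=a_*\Pc_i$ give by adjunction morphisms
$\Mc_i\leftarrow\Nc_i\to\Pc_i$.
By the naturality of $\kappa$ we get a commutative diagram of vector
spaces, whose horizontal arrows are morphisms of mixed Hodge
structures:
$$\begin{CD}
\ot_iH^{k_i}(X,\Mc_i)@<u<<\ot_iH^{k_i}(X,\Nc_i)@>v>>
\ot_iH^{k_i}(X,\Pc_i)\\
@VV{\kappa}V @VV{\kappa'}V @VV{\kappa''}V\\
H^k(X^n,\bt_i\Mc_i)@<{u'}<<H^k(X^n,\bt_i\Nc_i)@>{v'}>>
H^k(X^n,\bt_i\Pc_i)
\end{CD}$$

By (1.1)(c), $\kappa''$ is the identity of $\ot_iV_i$ up to sign.
The maps $v$ and $v'$ evaluate global sections of constant sheaves at a
point.
They are bijective since $X$ and $X^n$ are connected.
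So $\kappa'$ is a morphism of mixed Hodge structures, and hence so is
$\kappa u=u'\kappa'$.

The surjection $V_i\to H^{k_i}(X,\Mc_i)$ factors through
$H^{k_i}(X,\Nc_i)$ by adjunction, so $u$ is surjective.
By strictness ([De], Th.~2.3.5) it is surjective on each $F^p$ and each
$W_m$.
Therefore $\kappa$ preserves $F$ and $W$.
This proves Proposition~(1.7).

\bs\bs
\centerline{\bf 2. Invariant parts}

\bs\nin
{\bf 2.1.~Proof of Theorem~1.}
Let $\Mc\in C^b\MHM(X)$.
As $\pi$ is finite, the complex $\Bc:=\pi_*\bt^n\Mc$ is formed term by
term.
As $\pi\s=\pi$, Corollary~(1.6) gives automorphisms of complexes
$$\Bc=\pi_*\s_*\bt^n\Mc\buildrel{\pi_*\tilde s_{\s}}\over
\longrightarrow\Bc.$$
On the filtered model $\pi_*\bt^nK$ they induce the topological action
of $\Sf_n$.
So they form an action, by faithfulness.
The endomorphism $e=\frac{1}{n!}\sum_{\s}\s$ of $\Bc$ is idempotent,
and hence
$$\Bc={\rm Im}\,e\oplus{\rm Ker}\,e$$
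in the abelian category $C^b\MHM(\Sn X)$.
Set $\Sn\Mc:={\rm Im}\,e$; it is the subcomplex of invariants.

The complex $\Bc$ with its action is functorial in $\Mc$.
This functor preserves quasi-isomorphisms, since $\boxtimes$ and
$\pi_*$ are exact, and so does its direct summand $\Sn$.
Now $D^b\MHM(X)$ is the localization of $C^b\MHM(X)$ at the
quasi-isomorphisms, as an ordinary category ([GM], III.2 and III.4).
So the action and $\Sn\Mc$ depend functorially on $\Mc\in D^b\MHM(X)$.

A $\Q$-linear functor takes the direct summand $\Sn\Mc$ to the image of
$e$, that is, to the invariant part.
Applying this to $\rat$ and to cohomology, we get $\rat\Sn\Mc=\Sn K$
and
$$H^{\bu}(\Sn X,\Sn\Mc)=H^{\bu}(\Sn X,\Bc)^{\Sf_n}
=H^{\bu}(X^n,\bt^n\Mc)^{\Sf_n}.$$
By (1.1)(b) these are isomorphisms of mixed Hodge structures, and the
underlying maps and actions are the topological ones.
Finally, the cross product
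$$\kappa:\ot^nH^{\bu}(X,\Mc)\to H^{\bu}(X^n,\bt^n\Mc)$$
is bijective and equivariant by (1.2), and is a morphism of mixed Hodge
structures by Proposition~(1.7).
Its restriction to the invariant parts is the remaining isomorphism.
This proves Theorem~1.

\ms\nin
{\bf Remark~2.2.}
The sign which we left unspecified in Corollary~(1.6) is, by
definition, the Koszul sign.
By the uniqueness of lifts, $\tilde s_{\s}$ is therefore inverse to the
isomorphism $\s^{\#}$ of [MSS], Th.~1.9, and $\Sn\Mc$ is the object
defined there.

\ms\nin
{\bf 2.3.~Proof of Corollary~1.}
For a graded vector space $V$ in characteristic 0, the operator $e$
identifies the coinvariants of $\ot^nV$ with the invariants.
The direct sum of the coinvariants is the free graded-commutative
algebra on $V$. So
$$\op_{n\ge 0}\bigl(\ot^nV\bigr){}^{\Sf_n}=
\Sym^{\bu}V^{\rm even}\otimes\wg^{\bu}V^{\rm odd}.
\leqno(2.3.1)$$
From right to left, the map is induced by applying $e$ to
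$(\ot^jV^{\rm even})\otimes(\ot^{n-j}V^{\rm odd})$.
For $V=H^{\bu}(X,\Mc)$ it is thus a morphism of mixed Hodge structures,
and the first assertion follows from Theorem~1.
The functor $\Gr_F\Gr^W$ is exact and commutes with tensor products.
Counting the monomials in a homogeneous basis of $\Gr_F\Gr^WV_{\C}$
then gives the second assertion.

\bs\bs
\centerline{\bf 3. The signature as a trace}

\bs\nin
{\bf 3.1.~The induced forms.}
We use the notation of Theorem~2.
With compact supports, the cross product is bijective by base change
and the projection formula ([KS], Sect.~2.6).
It respects cup products, and the trace of $X^n$ is the product of the
traces of its factors.
By the transitivity of traces along $X^n\to\Sn X\to pt$, the form
induced by $\Sn\phi$ on $H_c^{\bu}(\Sn X,\Sn K)=(\ot^nV)^{\Sf_n}$ is
therefore the restriction of
$$\phi^n(\ot_iu_i,\ot_iv_i)=(-1)^{\sum_{i>j}\deg u_i\deg v_j}
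\prod_i\phi_X(u_i,v_i).
\leqno(3.1.1)$$

\ms\nin
{\bf 3.2.~Proof of Theorem~2.}
Choose bases of the $V^k$ in which the matrix of $\phi_X$ on each
$V^k\times V^{-k}$ is diagonal with entries $0,\pm1$.
Let $\langle\,,\rangle$ be the inner product on $V$ for which these
vectors are orthonormal, and define $J$ by
$\phi_X(u,v)=\langle Ju,v\rangle$.
Then $JV^k\subset V^{-k}$, the trace of $J$ on $V^0$ is $\sgn(\phi)$,
and $(-1)^kJ^2$ is a projector of rank $\rho_k$ on $V^k$ with the same
kernel as $J$.

Let $T$ be the endomorphism of $V_{\C}$ equal to $J$ on the even part
and to $\sqrt{-1}\,J$ on the odd part.
Then $T^3=T$, so $T$ is diagonalizable with eigenvalues $0,\pm1$.
Let $d_{\pm}$ be the multiplicity of $\pm1$ on the even part minus its
multiplicity on the odd part.
The supertraces (even trace minus odd trace) of $T$ and $T^2$ are
$$d_+-d_-=\sgn(\phi),\qquad d_++d_-=\chi(\phi).
\leqno(3.2.1)$$

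A tensor $\ot_iu_i$ of total degree 0 has an even number $m$ of odd
factors.
Whenever (3.1.1) is nonzero, the sign in it is
$(-1)^{m(m-1)/2}=(\sqrt{-1}\,)^m$.
Thus, in degree 0, the operator $T^{\otimes n}$ is real and
$$\phi^n(u,v)=\langle T^{\otimes n}u,v\rangle.$$
This operator commutes with $\Sf_n$, since $T$ preserves parity, and
its eigenvalues are $0,\pm1$.
So $\sgn(\Sn\phi)$ is its trace on the degree 0 part of
$(\ot^nV)^{\Sf_n}$.
As it sends degree $k$ to degree $-k$, this is also its supertrace on
the whole of $(\ot^nV_{\C})^{\Sf_n}$.
By (2.3.1) we can compute the supertrace on monomials in eigenvectors
of $T$, and we find
$$\sum_{n\ge 0}\sgn(\Sn\phi)\,t^n=(1-t)^{-d_+}(1+t)^{-d_-}.$$
Together with (3.2.1) this proves Theorem~2.

\end{document}
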